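\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\inn}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\diva}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Om}{\Omega}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
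\newcommand{\ext}{\mathfrak{E}}
\numberwithin{equation}{section}

\title[A short proof of local existence for the semigeostrophic equations]
{A short proof of local existence for the semigeostrophic equations on curved domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Silini's local existence theorem for the semigeostrophic
equations on a bounded, simply connected planar domain with a conformally flat metric
and a non-vanishing Coriolis parameter. We keep the hypotheses, the regularity and the
explicit lifespan of the original. The pressure gradient is replaced by an arbitrary
vector field, in such a way that its curl obeys a continuity equation. The relaxed
problem can then be solved by truncating Fourier series. The elliptic estimate that
governs the lifespan is obtained without localization, from one integration by parts
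and a pointwise recursion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}
The semigeostrophic equations describe the atmosphere on scales where rotation dominates
inertia (see Hoskins \cite{H75} and Cullen \cite{C06}). In the plane they read
\[
(\partial_t+u\cdot\nabla)u_G+f(u-u_G)^\perp=0,\qquad
u_G=f^{-1}\nabla^\perp p,\qquad \diva u=0,
\]
with velocity $u$, pressure $p$, Coriolis parameter $f$ and geostrophic wind $u_G$. For
constant $f$, a change of variables turns them into a continuity equation coupled with a
Monge--Amp\`ere equation (Benamou and Brenier \cite{BB98}). This dual system underlies the
local smooth solutions of Loeper \cite{L06} and the global weak solutions of Ambrosio,
Colombo, De Philippis and Figalli \cite{ACDF12}.

When $f$ varies, or the surface is curved, no such system is available. Cheng, Cullen and
Feldman \cite{CCF18} treated variable $f$ on the flat torus by time stepping in Lagrangian
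coordinates. Wilkinson \cite{W18} proposed an Eulerian approach in bounded
three-dimensional domains, where the velocity is recovered by taking the curl of the
equation. Silini \cite{S22} obtained local existence, with an explicit lifespan, on
conformally flat planar domains with variable $f$. His argument combines local elliptic
estimates with a scheme built from a mollification, the Helmholtz projection and a
discretization of time. The purpose of this note is to prove the same theorem by simpler
means.

\subsection{Derivation}
On a rotating surface with metric $g$ and Levi-Civita connection $D^g$, an ideal fluid obeys
$(\partial_t+D^g_u)u+fu^\perp+\nabla_gp=0$. The last two terms cancel for
$u_G=f^{-1}\nabla_g^\perp p$, and the semigeostrophic model replaces the transported
field $u$ by $u_G$. As in \cite{S22}, we take $\Om\subset\R^2$ and
\[
g=e^{-2V}\bigl((dx^1)^2+(dx^2)^2\bigr),\qquad f=e^{-\varphi},\qquad
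V,\varphi\in C^\infty(\bar\Om).
\]
This includes, by stereographic projection, regions of a rotating sphere that stay away
from the equator. Writing $z^\perp=Jz=(-z^2,z^1)$ and $\nu$ for the outer normal, the
problem is
\begin{equation}\label{eq:SG}
\begin{cases}
(\partial_t+D^g_u)\bigl(e^{\varphi}\nabla_g^\perp p\bigr)
+e^{-\varphi}\bigl(u-e^{\varphi}\nabla^\perp_g p\bigr)^\perp=0&\text{in }\Om,\\
\diva^g u=0&\text{in }\Om,\\
g(u,\nu)=0&\text{on }\partial\Om,\\
\nabla p|_{t=0}=\nabla p_0.
\end{cases}
\end{equation}

\subsection{Main result}
Our conventions are $(D\xi)_{ij}=\partial_j\xi^i$ and $(a\otimes b)z=\inn{b,z}a$. An
inequality between matrices, symmetric or not, refers to their quadratic forms. The
\emph{stability matrix} of a vector field $\xi$ is
\[
\cQ[\xi]:=e^{2V+2\varphi}\Bigl(D\xi^\top+(\nabla V+\nabla\varphi/2)\otimes\xi
+\xi\otimes(\nabla V+\nabla\varphi/2)-\inn{\xi,\nabla V}\I\Bigr).
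\]

\begin{theorem}[Silini \cite{S22}]\label{thm:main}
Let $k\geq4$ be an integer and $\Om\subset\R^2$ a bounded, simply connected domain of
class $C^{k+1}$. There is $c=c(\Om,V,\varphi,k)>0$ with the following property. Assume that
$\nabla p_0\in H^k(\Om,\R^2)$ satisfies $\I+\cQ[\nabla p_0]\geq(1-\mu_0)\I$ for some
$\mu_0<1$, and put
\[
t^*:=c\,\biggl(\frac{1-\mu_0}{\norm{\nabla p_0}_{H^k(\Om)}+1}\biggr)^{k(k+1)+2}.
\]
Then \eqref{eq:SG} has a solution $\nabla p$, $u=-e^{2V}\nabla^\perp\psi$ on $[0,t^*]$
such that, for every $\alpha\in(0,1)$,
\[
\nabla p,\,u\in C\bigl([0,t^*];C^{k-2,\alpha}(\bar\Om)\bigr)\cap
L^\infty\bigl(0,t^*;H^k(\Om)\bigr),\qquad
\nabla p\in C^1\bigl([0,t^*];C^{k-3,\alpha}(\bar\Om)\bigr).
\]
Moreover, $\I+\cQ[\nabla p_t]\geq\frac12(1-\mu_0)\I$ for all $t\in[0,t^*]$.
\end{theorem}

In the arXiv version of \cite{S22} the stability hypothesis ends with ``$>\I$'', evidently
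a misprint for ``$>0$''. The statement above covers both readings.

\subsection{Structure of the paper and strategy of the proof}
Section \ref{sec:elliptic} contains an $H^k$ estimate for the Dirichlet problem, with
explicit dependence on the ellipticity constant. In the plane, the equation determines all
top-order derivatives at a point from just two of them, taken essentially along one
arbitrary direction. Two global vector fields tangent to $\partial\Om$ therefore suffice.
No charts or cutoffs enter the estimate, and the interior needs no separate treatment.

In Section \ref{sec:construction} we drop the requirement that the unknown $\xi=\nabla p$
be a gradient. For a general field $\xi$ we define the velocity by an elliptic equation
containing $D\xi^\top$, while the evolution equation contains $D\xi$. The difference of
the two matrices is $(\curl\xi)J$, and as a result
\[
\partial_t\curl\xi+\diva\bigl((\curl\xi)\,u\bigr)=0 .
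\]
So the constraint propagates by itself, and the approximations need not respect it. Since
$\xi$ is subject to no boundary condition either, we can extend it to a torus and truncate
its Fourier series, which gives a finite-dimensional ODE. This one step replaces the
mollification and the time stepping of \cite{S22}. It also avoids the Helmholtz
projection, which in a bounded domain does not commute with derivatives.

In Section \ref{sec:energy}, an energy estimate shows that the ODE stays in a fixed set of
stable fields up to time $t^*$, so we never have to follow the evolution of the ellipticity
constant. In Section \ref{sec:compactness} we pass to the limit and recover the pressure.
Two closing remarks, not needed for the theorem, give uniqueness and remove simple
connectivity.

The flattened equation, the elliptic problem for $\psi$, and the use of $D\xi^\top$ to
save a derivative in its coefficients come from \cite{S22}. So does the outline of the
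elliptic estimate (tangential derivatives, the remaining ones, interpolation), which is
classical. No result of \cite{S22} is used. Tangent vector fields are a known substitute
for charts (see for instance \cite[Appendix B]{GNO}). Galerkin approximation
\cite{T75}, and the idea of relaxing a constraint and recovering it afterwards
\cite[Chapter 7]{BCD11}, are familiar from the Euler equations.

\section{An explicit elliptic estimate}\label{sec:elliptic}
From now on $\Om$ and $k$ are as in Theorem \ref{thm:main}, and $a\lesssim b$ means
$a\leq Cb$ with $C$ depending only on $\Om,V,\varphi,k$. We fix a flat square torus $\T$,
large enough to contain $\bar\Om$ inside a fundamental square. We use four textbook facts.
\begin{enumerate}
\item[(a)] For $m\geq2$ and $0<\alpha<1$, the space $H^m(\Om)$ embeds compactly in
$C^{m-2,\alpha}(\bar\Om)$ \cite[Theorem 6.3]{AF03}.
\item[(b)] $\norm{v}_{H^{k-1}(\Om)}\lesssim
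\norm{v}_{L^2(\Om)}^{1/k}\norm{v}_{H^k(\Om)}^{1-1/k}$ \cite[Theorem 5.2]{AF03}.
\item[(c)] There is a linear extension operator $\ext$, bounded from $L^2(\Om)$ to
$L^2(\T)$ and from $H^k(\Om)$ to $H^k(\T)$ (\cite[Theorem 5.24]{AF03}, followed by a
cutoff).
\item[(d)] If a matrix field $\sA$ and a vector field $\sF$ are smooth on $\bar\Om$ and
$\sA\geq\lambda\I$ with $\lambda>0$, then $\diva(\sA\nabla\psi)=\diva\sF$ has a unique
solution $\psi\in H^1_0(\Om)$, and $\psi\in H^{k+1}(\Om)$
\cite[Theorems 8.3 and 8.13]{GT01}. Only this qualitative statement is needed.
\end{enumerate}

\begin{lemma}
Let $3\leq m\leq k$ and $\abs{\gamma}\leq m$. For $v,w\in H^m$, on $\Om$ or on $\T$,
\begin{equation}\label{eq:product}
\norm{vw}_{H^m}\lesssim\norm{v}_{H^m}\norm{w}_{H^m},\qquad
\norm{\partial^\gamma(vw)-v\,\partial^\gamma w}_{L^2}
\lesssim\norm{v}_{H^m}\norm{w}_{H^{m-1}}.
\end{equation}
\end{lemma}

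\begin{proof}
Since $H^2\subset L^\infty$ and $H^1\subset L^4$, multiplication is bounded from
$H^r\times H^s$ to $L^2$ for integers $r,s\geq0$ with $r+s\geq2$. Apply this to each
Leibniz term $\partial^\beta v\,\partial^{\gamma-\beta}w$, with $r=m-\abs\beta$. Take
$s=\abs\beta$ for the first inequality, and $s=\abs\beta-1$ for the second, where
$\beta\neq0$.
\end{proof}

\subsection{Set-up}
In the rest of this section all norms are taken on $\Om$. For a matrix field $\sA$ we
write $(\diva\sA)_j=\sum_i\partial_i\sA_{ij}$ and
$\sA:D^2\psi=\sum_{i,j}\sA_{ij}\partial_{ij}\psi$.

\begin{proposition}[Global estimate]\label{prop:elliptic}
Let $\psi\in H^{k+1}\cap H^1_0$ solve $\diva(\sA\nabla\psi)=\diva\sF$, where
\[
\sA\geq\lambda\I>0,\qquad
\norm{\sA}_{H^{k-1}}+\norm{\diva\sA}_{H^{k-1}}+\norm{\sF}_{H^k}\leq M .
\]
Then $\norm{\nabla\psi}_{H^k}\lesssim(M/\lambda)^{k(k+1)+1}$.
\end{proposition}

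For the proof, fix a defining function $\rho\in C^{k+1}(\bar\Om)$, so that $\rho>0$ in
$\Om$, while $\rho=0$ and $\nabla\rho\neq0$ on $\partial\Om$. The fields
\[
X_1:=\nabla^\perp\rho,\qquad X_2:=(\rho,0)
\]
are of class $C^k$, are tangent to $\partial\Om$, and satisfy
$\abs{X_1}+\abs{X_2}\gtrsim1$ on $\bar\Om$.

\subsection{Proof of Proposition \ref{prop:elliptic}}
Put $\kappa:=M/\lambda$. Dividing the equation by $M$, we may assume $M=1$. The symmetric
part $a$ of $\sA$ then satisfies $a\geq\kappa^{-1}\I$ and
$\norm{a}_{C^1}\lesssim\norm{a}_{H^{k-1}}\lesssim1$. In particular $\kappa\gtrsim1$. Set
\[
R:=1+\norm{\nabla\psi}_{H^{k-1}},
\]
and let $O(R)$ denote any term whose $L^2$ norm is $\lesssim R$. We regard
$\Psi:=D^{k+1}\psi$ as a symmetric $(k+1)$-linear form. An exponent inside its brackets
indicates a repeated argument.

\smallskip
\emph{Step 1: the differentiated equation.}
We have $a:D^2\psi=\diva\sF-\inn{\diva\sA,\nabla\psi}$. Differentiate $k-1$ times and use
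\eqref{eq:product} with $m=k-1$, the first inequality on the right-hand side and the second
on the left. This gives $a:D^2\partial^\gamma\psi=O(R)$ for $\abs\gamma=k-1$. In other
words, the $(k-1)$-linear form
\begin{equation}\label{eq:E}
E:=\sum_{i,j}a_{ij}\Psi[e_i,e_j,\,\cdot\,,\dots,\,\cdot\,]
\quad\text{satisfies}\quad E=O(R).
\end{equation}

\emph{Step 2: tangential derivatives.}
For $X\in\{X_1,X_2\}$, let $v:=(X\cdot\nabla)^{k-1}\psi\in H^2$ and $w:=X\cdot\nabla v$.
If $\phi\in H^2\cap H^1_0$, the trace of $\nabla\phi$ is normal to $\partial\Om$, so
$X\cdot\nabla\phi\in H^1_0$. Using this $k$ times, we see that $w\in H^1_0$.

Clearly $\nabla v=O(R)$. In the Leibniz expansion of $D^2v$, at most $k$ derivatives fall
on any factor $X$, and every term in which some $X$ is differentiated has at most $k$
derivatives on $\psi$. Hence $D^2v=\Psi[X^{k-1},\cdot,\cdot]+O(R)$. By \eqref{eq:E},
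\[
a:D^2v=O(R),\qquad \nabla w=D^2v\,X+O(R)=\Psi[X^k,\cdot]+O(R).
\]
Thus $Y:=a\nabla v\in H^1$ satisfies $Y=O(R)$, $\diva Y=O(R)$ and
$(X\cdot\nabla)Y=a\nabla w+O(R)$. It follows that
\[
\nabla^\perp\inn{X^\perp,Y}
=(X\cdot\nabla)Y-(\diva Y)X+(\diva X)Y-(Y\cdot\nabla)X=a\nabla w+O(R).
\]
The left-hand side is divergence free, so it is $L^2$-orthogonal to $\nabla w$. Therefore
\[
\kappa^{-1}\norm{\nabla w}_{L^2}^2\leq\int_\Om\inn{a\nabla w,\nabla w}\,dx
\lesssim R\norm{\nabla w}_{L^2},
\]
and we conclude that
\begin{equation}\label{eq:tangential}
\norm{\Psi[X_1^k,\cdot]}_{L^2}+\norm{\Psi[X_2^k,\cdot]}_{L^2}\lesssim\kappa R.
\end{equation}

\emph{Step 3: the remaining derivatives.}
This step is pointwise. At a given point let $X$ be the longer of $X_1$ and $X_2$, so that
$\abs X\gtrsim1$. In the orthonormal basis $\tau:=X/\abs X$, $\sigma:=\tau^\perp$, the
components of $\Psi$ are $s_j:=\Psi[\tau^{k+1-j},\sigma^j]$ for $0\leq j\leq k+1$. We have
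$\abs{s_0}+\abs{s_1}\lesssim\abs{\Psi[X^k,\cdot]}$, and the definition of $E$ reads
\[
\inn{a\sigma,\sigma}s_{j+2}+2\inn{a\tau,\sigma}s_{j+1}+\inn{a\tau,\tau}s_j
=E[\tau^{k-1-j},\sigma^j],\qquad 0\leq j\leq k-1 .
\]
Hence $\abs{s_{j+2}}\lesssim\kappa(\abs{s_{j+1}}+\abs{s_j}+\abs E)$, and after $k$
iterations
\[
\abs\Psi\lesssim\kappa^k\bigl(\abs{\Psi[X_1^k,\cdot]}+\abs{\Psi[X_2^k,\cdot]}+\abs E\bigr).
\]
Together with \eqref{eq:E} and \eqref{eq:tangential}, this yields
$\norm{\nabla\psi}_{H^k}\lesssim\kappa^{k+1}R$.

\smallskip
\emph{Step 4: interpolation.}
Testing the equation with $\psi$ gives $\norm{\nabla\psi}_{L^2}\leq\kappa$. By Step 3, fact
(b) and Young's inequality,
\[
\norm{\nabla\psi}_{H^k}
\leq C\kappa^{k+1}\bigl(1+\kappa^{1/k}\norm{\nabla\psi}_{H^k}^{1-1/k}\bigr)
\leq\tfrac12\norm{\nabla\psi}_{H^k}+C'\kappa^{k(k+1)+1}.
\]
Absorbing the first term on the right finishes the proof.\qed

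\section{Construction in Eulerian coordinates}\label{sec:construction}

\subsection{Flattening}
For the conformal metric $g$ we have $\nabla_gp=e^{2V}\nabla p$,
$\diva^gu=e^{2V}\diva(e^{-2V}u)$ and
\[
D^g_uY=(u\cdot\nabla)Y-\inn{u,\nabla V}Y-\inn{Y,\nabla V}u+\inn{u,Y}\nabla V,
\]
and $D^g_u$ commutes with $J$. The second and third lines of \eqref{eq:SG} hold whenever
\begin{equation}\label{eq:u}
u=-e^{2V}\nabla^\perp\psi,\qquad\psi|_{\partial\Om}=0 .
\end{equation}
Multiplying the first line by $-e^{-\varphi-2V}J$, we find that it is equivalent, for
$\xi=\nabla p$, to
\begin{equation}\label{eq:flat}
\partial_t\xi=\sG(\xi,u)-(u\cdot\nabla)\xi,
\end{equation}
where
\[
\sG(\xi,u):=e^{-\varphi}\xi^\perp-\sB[\xi]u-e^{-2\varphi-2V}u,\qquad
\sB[\xi]:=\xi\otimes\nabla(V+\varphi)+\nabla V\otimes\xi-\inn{\xi,\nabla V}\I .
\]

\subsection{The elliptic equation for the stream function}
Now let $\xi$ be \emph{any} vector field. Put
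$\omega:=\curl\xi=\partial_1\xi^2-\partial_2\xi^1$ and
\[
\sS[\xi]:=e^{2V}\bigl(D\xi^\top+\sB[\xi]\bigr)+e^{-2\varphi}\I,\qquad
\sA[\xi]:=-J\,\sS[\xi]\,J .
\]
Since $(u\cdot\nabla)\xi=D\xi^\top u+\omega u^\perp$, for $u$ as in \eqref{eq:u} we have
\begin{equation}\label{eq:split}
\sG(\xi,u)-(u\cdot\nabla)\xi
=\sS[\xi]\nabla^\perp\psi+e^{-\varphi}\xi^\perp-\omega u^\perp .
\end{equation}
We determine $\psi$ from $\xi$ by solving
\begin{equation}\label{eq:psi}
\diva\bigl(\sA[\xi]\nabla\psi\bigr)=-\diva(e^{-\varphi}\xi)\ \text{ in }\Om,\qquad
\psi=0\ \text{ on }\partial\Om .
\end{equation}
As $\curl W=-\diva(JW)$, this says that the sum of the first two terms on the right of
\eqref{eq:split} is curl free. Consequently, if $\xi,\nabla\psi\in C^2(\bar\Om)$ satisfy
\eqref{eq:psi}, then
\begin{equation}\label{eq:curl}
\curl\bigl(\sG(\xi,u)-(u\cdot\nabla)\xi\bigr)=-\diva(\omega u).
\end{equation}
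This identity will restore the constraint $\omega=0$ at the end of the proof.

Let $\nabla p_0$ be as in Theorem \ref{thm:main}, and fix
\[
\xi_0:=\ext\nabla p_0,\qquad\lambda:=1-\mu_0,\qquad M:=1+\norm{\nabla p_0}_{H^k(\Om)},
\qquad U:=(M/\lambda)^{k(k+1)+1}.
\]
With this notation, $t^*=c\lambda/(MU)$. The map $\cQ$ is linear and
$\norm{\cQ[\xi]}_{L^\infty(\Om)}\lesssim\norm{\xi}_{H^{k-1}(\Om)}$, because $k-1\geq3$.
This has two consequences. First, $\lambda\lesssim M$, and so $U\gtrsim1$. Second, there is
$\delta=\delta(\Om,V,\varphi,k)>0$ such that every $\xi$ in the open set
\[
\cO:=\bigl\{\xi\in H^k(\T,\R^2):\ \norm{\xi}_{H^k(\T)}<\norm{\xi_0}_{H^k(\T)}+M,\ \
\norm{\xi-\xi_0}_{H^{k-1}(\T)}<\delta\lambda\bigr\}
\]
satisfies
\begin{equation}\label{eq:stable}
\I+\cQ[\xi]\geq\tfrac12\lambda\I\ \text{ in }\Om,\qquad\norm{\xi}_{H^k(\T)}\lesssim M .
\end{equation}

\begin{lemma}[Estimates on the velocity]\label{lem:velocity}
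For every smooth $\xi\in\cO$, problem \eqref{eq:psi} has a unique solution
$\psi[\xi]\in H^{k+1}(\Om)$. For smooth $\xi,\eta\in\cO$,
\[
\norm{\nabla\psi[\xi]}_{H^k(\Om)}\lesssim U,\qquad
\norm{\nabla\psi[\xi]-\nabla\psi[\eta]}_{L^2(\Om)}
\lesssim\lambda^{-1}U\norm{\xi-\eta}_{H^1(\Om)} .
\]
\end{lemma}

\begin{proof}
The matrices $\sS[\xi]$ and $e^{-2\varphi}(\I+\cQ[\xi])$ have the same quadratic form, and
$\inn{\sA[\xi]z,z}=\inn{\sS[\xi]z^\perp,z^\perp}$. So \eqref{eq:stable} gives
$\inn{\sA[\xi]z,z}\gtrsim\lambda\abs z^2$, and $\psi[\xi]$ exists by (d). The columns of
$-JD\xi^\top J$ are $-\nabla^\perp\xi^2$ and $\nabla^\perp\xi^1$, which are divergence
free. Hence $\diva\sA[\xi]$ contains no second derivatives of $\xi$, and
\[
\norm{\sA[\xi]}_{H^{k-1}(\Om)}+\norm{\diva\sA[\xi]}_{H^{k-1}(\Om)}
+\norm{e^{-\varphi}\xi}_{H^k(\Om)}\lesssim M .
\]
The first estimate now follows from Proposition \ref{prop:elliptic}. For the second,
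subtract the two equations and test with $\phi:=\psi[\xi]-\psi[\eta]$. Since
$\norm{\nabla\psi[\eta]}_{L^\infty(\Om)}\lesssim U$, we get
\[
\lambda\norm{\nabla\phi}_{L^2(\Om)}
\lesssim\norm{(\sA[\xi]-\sA[\eta])\nabla\psi[\eta]}_{L^2(\Om)}+\norm{\xi-\eta}_{L^2(\Om)}
\lesssim U\norm{\xi-\eta}_{H^1(\Om)}.\qedhere
\]
\end{proof}

\subsection{Galerkin approximation}
For smooth $\xi\in\cO$, let $u:=-e^{2V}\nabla^\perp\psi[\xi]$ and
\[
\cF(\xi):=\ext\sG(\xi,u)-(\ext u\cdot\nabla)\xi\in H^k(\T,\R^2).
\]
On $\Om$, this field coincides with the right-hand side of \eqref{eq:flat}. Let $\cP_N$ be
the space of $\R^2$-valued trigonometric polynomials of degree at most $N$ on $\T$. The
Fourier truncation $P_N$ is the orthogonal projection onto $\cP_N$ in every $H^m(\T)$, for
the scalar product $\sum_{\abs\gamma\leq m}\int_\T\inn{\partial^\gamma\xi,\partial^\gamma\eta}$.

Take $N$ so large that $\norm{P_N\xi_0-\xi_0}_{H^{k-1}(\T)}\leq\delta\lambda/4$, and
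consider the ODE
\begin{equation}\label{eq:ODE}
\partial_t\xi^N=P_N\cF(\xi^N),\qquad\xi^N_0=P_N\xi_0,
\end{equation}
in the open subset $\cO\cap\cP_N$ of the finite-dimensional space $\cP_N$. All norms on
$\cP_N$ are equivalent, so Lemma \ref{lem:velocity} and (c) show that $\cF$ is Lipschitz
from $\cO\cap\cP_N$ to $L^2(\T)$. Thus \eqref{eq:ODE} has a maximal solution, which
continues as long as it stays in a compact subset of $\cO\cap\cP_N$.

\section{Energy estimate}\label{sec:energy}

\begin{proposition}[Uniform existence time]\label{prop:energy}
If $c=c(\Om,V,\varphi,k)>0$ is small enough, then for all large $N$ the solution $\xi^N$
exists in $\cO$ on $[0,t^*]$, and
\begin{equation}\label{eq:speed}
\norm{\partial_t\xi^N}_{H^{k-1}(\T)}\leq\norm{\cF(\xi^N)}_{H^{k-1}(\T)}\lesssim MU .
\end{equation}
\end{proposition}

\begin{proof}
In this proof all norms are taken on $\T$. Write $\xi=\xi^N$ and $\bar u=\ext u$. On the
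interval of existence, Lemma \ref{lem:velocity}, \eqref{eq:stable} and \eqref{eq:product}
give
\[
\norm{\bar u}_{H^k}\lesssim U,\qquad\norm{\ext\sG(\xi,u)}_{H^k}\lesssim MU,\qquad
\norm{(\bar u\cdot\nabla)\xi}_{H^{k-1}}\lesssim MU,
\]
which proves \eqref{eq:speed} there. For $\abs\gamma\leq k$, the second inequality in
\eqref{eq:product} shows that $\partial^\gamma((\bar u\cdot\nabla)\xi)$ differs from
$(\bar u\cdot\nabla)\partial^\gamma\xi$ by a term of $L^2$ norm $\lesssim MU$. Moreover,
\[
\Bigl|\int_\T\inn{(\bar u\cdot\nabla)\partial^\gamma\xi,\partial^\gamma\xi}\,dx\Bigr|
=\frac12\Bigl|\int_\T\abs{\partial^\gamma\xi}^2\diva\bar u\,dx\Bigr|\lesssim M^2U .
\]
Since $P_N\xi=\xi$, it follows that
\[
\frac{d}{dt}\norm{\xi}_{H^k}^2=2\inn{\cF(\xi),\xi}_{H^k}\lesssim M^2U .
\]
Integrating this inequality and \eqref{eq:speed} up to a time $t\leq t^*=c\lambda/(MU)$, we
obtain
\[
\norm{\xi_t}_{H^k}^2\leq\norm{\xi_0}_{H^k}^2+Cc\lambda M,\qquad
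\norm{\xi_t-\xi_0}_{H^{k-1}}\leq\delta\lambda/4+Cc\lambda .
\]
Recall that $\lambda\lesssim M$. For small $c$ we therefore have
$\norm{\xi_t}_{H^k}\leq\norm{\xi_0}_{H^k}+M/2$ and
$\norm{\xi_t-\xi_0}_{H^{k-1}}\leq\delta\lambda/2$. These bounds define a compact subset of
$\cO\cap\cP_N$, so the solution exists on all of $[0,t^*]$.
\end{proof}

\section{Compactness and proof of the main theorem}\label{sec:compactness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Restrict $\xi^N$ to $\Om$ and put $\psi^N:=\psi[\xi^N]$. By Proposition \ref{prop:energy}
and Lemma \ref{lem:velocity}, the pairs $(\xi^N,\nabla\psi^N)$ are bounded in $H^k(\Om)$
and Lipschitz in time with values in $L^2(\Om)$, uniformly in $N$. By (a) and the
Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,t^*];L^2(\Om))$. The limit has
the form $(\xi,\nabla\psi)$ with $\psi_t\in H^1_0(\Om)$, and it obeys the same $H^k$ bound
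at every time. The compactness in (a) also gives
$\norm{v}_{C^{k-2,\alpha}}\leq\epsilon\norm{v}_{H^k}+C_{\epsilon,\alpha}\norm{v}_{L^2}$
for every $\epsilon>0$. Hence
\[
(\xi^N,\nabla\psi^N)\to(\xi,\nabla\psi)\quad\text{in }
C\bigl([0,t^*];C^{k-2,\alpha}(\bar\Om)\bigr)\text{ for every }\alpha\in(0,1).
\]

As $k-2\geq2$, the equation \eqref{eq:psi} and the inequality
$\I+\cQ[\xi]\geq\frac12\lambda\I$ pass to the limit pointwise. Define $u$ by \eqref{eq:u}.
By \eqref{eq:speed}, $P_N\cF(\xi^N)-\cF(\xi^N)\to0$ in $L^2(\T)$, uniformly in time.
Integrating \eqref{eq:ODE}, restricting to $\Om$ and letting $N\to\infty$, we get
\[
\xi_t=\nabla p_0+\int_0^t\bigl(\sG(\xi_s,u_s)-(u_s\cdot\nabla)\xi_s\bigr)\,ds .
\]
The integrand is continuous with values in $C^{k-3,\alpha}(\bar\Om)$. Thus
$\xi\in C^1([0,t^*];C^{k-3,\alpha}(\bar\Om))$, and \eqref{eq:flat} holds.

It remains to show that $\xi$ is a gradient. The function $\omega=\curl\xi$ belongs to
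$C^1([0,t^*]\times\bar\Om)$ and vanishes at $t=0$. By \eqref{eq:flat} and \eqref{eq:curl},
it solves $\partial_t\omega+\diva(\omega u)=0$. Since $u$ is tangent to $\partial\Om$,
\[
\frac{d}{dt}\int_\Om\omega^2\,dx=-\int_\Om\omega^2\diva u\,dx
\lesssim U\int_\Om\omega^2\,dx,
\]
and so $\omega\equiv0$. As $\Om$ is simply connected, $\xi_t=\nabla p_t$ for some $p_t$.
Then \eqref{eq:u} and \eqref{eq:flat} say that $(\nabla p,u)$ solves \eqref{eq:SG}, and it
has all the stated properties.
\end{proof}

\begin{remark}[Uniqueness]
For the periodic case see \cite{CCF18}. In our setting, let $(\xi',u')$, with
$\xi'=\nabla p'$, be another solution of class $C^1([0,t^*]\times\bar\Om)\times
C([0,t^*];C^1(\bar\Om))$ with the same datum. The differences $\eta:=\xi'-\xi$ and
$z:=u'-u$ satisfy
\[
\partial_t\eta+(u'\cdot\nabla)\eta+e^{-2V}\sS[\xi]z=e^{-\varphi}\eta^\perp-\sB[\eta]u' .
\]
The field $e^{-2V}z$ is $L^2$-orthogonal to gradients. Now $\partial_t\eta$ is a gradient,
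and $(u'\cdot\nabla)\eta=\nabla\inn{u',\eta}-(Du')^\top\eta$. Testing with $e^{-2V}z$ and
using the positivity of $\sS[\xi]$ therefore gives $\norm z_{L^2}\leq K\norm\eta_{L^2}$,
with $K$ depending on the two solutions. Testing with $\eta$ and applying Gr\"onwall's lemma
then gives $\eta=0$, and hence $z=0$.
\end{remark}

\begin{remark}[Multiply connected domains]
The theorem remains true if $\Om$ is a bounded $C^{k+1}$ domain with several boundary
curves. Let $\mathcal H$ be the space of $H^1$ functions that vanish on the outer curve and
are constant on each of the others. Replace \eqref{eq:psi} by the problem
\[
\psi\in\mathcal H,\qquad
\int_\Om\inn{\sA[\xi]\nabla\psi+e^{-\varphi}\xi,\nabla\phi}\,dx=0
\quad\text{for all }\phi\in\mathcal H .
\]
It is solvable by the Lax--Milgram lemma, and (d) applies after subtracting a smooth
function with the same boundary values. The field $u$ is still tangent to $\partial\Om$, we
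still have $w\in H^1_0$ in Step 2, and we may still test with $\psi$ and with differences of
stream functions. So the proof is unchanged up to the conclusion $\omega\equiv0$. By
\eqref{eq:split}, the curl-free field $\partial_t\xi$ is then orthogonal to
$\nabla^\perp\phi$ for all $\phi\in\mathcal H$. Its circulation along each inner boundary
curve therefore vanishes, so $\partial_t\xi$, and with it $\xi$, is a gradient.
\end{remark}

\end{document}
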